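\documentclass{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Fb}{\mathbb F_2}
\newcommand{\Ev}{\mathbf E}
\newcommand{\Pv}{\mathbf P}
\newcommand{\Vv}{\mathbf{Var}}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Ec}{\mathcal E}
\newcommand{\vr}{\varrho}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ef}{\mathfrak e}
\numberwithin{equation}{section}

\begin{document}
\title{Cube root corrections to the volume law\\ for a monitored circuit of qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a brickwork circuit on a chain of qubits in which each brick is a Bell measurement with probability $p$ and a random double CNOT gate otherwise. For every $0<p<1$ we find the entropy density of the steady state. We prove that the mean entropy of an interval of length $\ell$ exceeds the volume term by an amount of order $\ell^{1/3}$, and that the variance is of order $\ell^{2/3}$. When a chain of length $L$ loses information through its ends, the steady state is reached at depth of order $L^{2/3}$. Its contiguous code distance in the bulk and the negativity between its halves are both of order $L^{1/3}$. These exponents were predicted for monitored circuits by Li, Vijay and Fisher and by Weinstein, Bao and Altman. The proofs combine linear algebra over $\Fb$ with couplings of stationary stochastic six-vertex models, and involve neither replicas nor a limit of large local dimension.
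\end{abstract}

\noindent{\bf Keywords:} Monitored circuit, entanglement entropy, stabilizer code, stochastic six-vertex model, Burke property, cube root asymptotics

\bigskip\noindent{\bf MSC:} 60K35, 81P42, 82C23

\section{Introduction}

We exhibit a monitored random circuit of qubits whose volume law phase can be analyzed exactly, and show that this phase has the Kardar--Parisi--Zhang exponents $1/3$ and $2/3$. The first exponent governs the correction to the mean entropy, the fluctuations of the entropy, the length of a correctable erasure, and the negativity. The second governs the number of layers needed to reach the steady state. The measurement rate is any fixed number in $(0,1)$.

Unitary circuits interrupted by measurements can sustain an entanglement entropy proportional to volume \cite{LCF,SRN}. The accepted explanation is that the dynamics generates an error-correcting code \cite{GH,LF}; see \cite{FKNV} for a review. Li, Vijay and Fisher \cite{LVF} conjectured that in one dimension the entropy of an interval behaves like the free energy of a directed polymer in a random half-plane. In particular its mean should be $s_0\ell+b\ell^{1/3}+\dotsb$ with $b>0$, its standard deviation should be of order $\ell^{1/3}$, the relevant depth should be of order $\ell^{2/3}$, and the contiguous code distance should grow like the cube root of the length of the system. Weinstein, Bao and Altman \cite{WBA} predicted that with decoherence at the two ends the cube root becomes the leading term of the negativity.

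The evidence for these predictions consists of simulations of Clifford circuits \cite{LVF,WBA,PKJ} and of replica computations at large local dimension. To our knowledge none of them has been proved for a monitored circuit with fixed local dimension and fixed measurement rate.

Our circuit is chosen so that it becomes unitary when space and time are exchanged. Such circuits were studied by Ippoliti, Rakovszky and Khemani \cite{IRK} and by Lu and Grover \cite{LG}. Article \cite{IRK} relates their entropy to unitary dynamics with decoherence at an edge, and argues that they realize the same phase as generic monitored circuits. In our case the sideways evolution is a product of random matrices over $\Fb$, and the pivots of an evolving subspace follow the stochastic six-vertex model of \cite{BCG}. The picture of stabilizer endpoints as exclusion particles is due to Nahum, Ruhman, Vijay and Haah \cite{NRVH}. That it is exact here reflects the link between flags over a finite field, Hecke algebras and particle systems; for the latter link see \cite{Buf}.

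The entropy turns out to be the sum of two dependent currents out of a full reservoir. Half-space six-vertex currents have been studied through exact formulas \cite{BBCW,He}. We need moment bounds, and also information about the subspaces that the particles do not record. We therefore use the coupling method of Cator and Groeneboom \cite{CG} and Bal\'azs, Cator and Sepp\"al\"ainen \cite{BCS}, in which a point-to-point profile is compared with a stationary one of slightly different density. Exit points are controlled as in Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}. There is no polymer in the definition of the model. Its role is taken by a lemma on subspaces in general position, and the statement that a geodesic avoids a point becomes an inclusion between subspaces. The Tracy--Widom limit of \cite{BCG} is used once, for the lower bound on the variance.

Our results give exact orders of magnitude for one family of circuits. We do not identify the constant $b$ or a limit law, and the conjecture of \cite{LVF} for generic Haar or Clifford circuits is not addressed.

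{\bf Organization of the paper.} Section \ref{sc:res} defines the circuit and states the theorems. Section \ref{sc:part} translates them into statements about subspaces and particles. Section \ref{sc:prel} contains the estimates that do not involve the reservoir. The bounds on the entropy are proved in Sections \ref{sc:ub} and \ref{sc:lb}. The depth is treated in Section \ref{sc:depth}, and error correction and negativity in Section \ref{sc:code}.

{\bf Notation.} An {\sl interval} of qubits is a set $[t_1,t_2)\cap\Zb$ with $t_1$ and $t_2$ {\sl even}. Entropy is measured in bits. Pauli strings are taken modulo phases, so that stabilizer groups are vector spaces over $\Fb$. The $L^q$ norm is $\|\cdot\|_q$. The positive constants $c$ and $C$ may change from line to line, and depend only on $p$ and on the order $q$ of a moment.

\section{Results}\label{sc:res}

Let $\theta(u,v)=(v,u+v)$. This linear map of $\Fb^2$ has order three and a symmetric matrix. The gate $\mathsf D|u,v\rangle=|v,u+v\rangle$ is a product of two CNOT gates. A {\sl Bell measurement} of two qubits is the measurement of $X\otimes X$ and $Z\otimes Z$.

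Qubits are labeled by $\tau\in\Zb$. Layers are labeled $x=1,2,\dotsc$ {\sl backwards} in time, so that layer 1 is applied last. Layer $x$ has a brick on each pair $(\tau,\tau+1)$ with $\tau+x$ odd. Fix $0<p<1$. The bricks are independent, and each one is
\[
\text{a Bell measurement},\quad \mathsf D,\quad\text{or}\quad\mathsf D^{-1}
\qquad\text{with probabilities}\qquad p,\quad\frac{1-p}2,\quad\frac{1-p}2 .
\]
Measurement outcomes follow Born's rule, and the state is conditioned on them. None of the quantities below depends on the outcomes, so $\Pv$ and $\Ev$ refer to the choice of bricks.

The {\sl open chain} on an interval $A$ uses the bricks contained in $A$. In even layers the two end qubits of $A$ have no partner. They are then erased, that is, replaced by maximally mixed qubits. Start from the maximally mixed state and apply layers $T,T-1,\dotsc,1$. The result is a stabilizer state. We shall see that its group $\Sc^T(A)$ increases with $T$ and is constant for $T\ge|A|/2$. We denote the final group by $\Sc(A)$ and call the corresponding state the {\sl steady state}. Its von Neumann entropy, which equals all its R\'enyi entropies, is
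\[
S(A)=|A|-\dim\Sc(A).
\]
By Corollary \ref{cr:closed} below, $S(A)$ is also the entanglement entropy of $A$ in a long and deep circuit without erasures.

\subsection{Entropy and depth}

Put
\[
\kappa=\frac{2p}{1+p},\qquad s_0=\frac{1-\sqrt\kappa}{1+\sqrt\kappa},\qquad S_\ell=S([0,\ell)).
\]

\begin{tm}\label{tm:S}
For $0<p<1$ and all large enough even $\ell$,
\[
c\,\ell^{1/3}\le\Ev S_\ell-s_0\ell\le C\ell^{1/3}
\qquad\text{and}\qquad
c\,\ell^{2/3}\le\Vv(S_\ell)\le C\ell^{2/3}.
\]
Moreover $\|S_\ell-s_0\ell\|_q\le C\ell^{1/3}$ for every $1\le q<\infty$ and all even $\ell$.
\end{tm}

Thus the circuit obeys a volume law for every $p<1$. Next let $T_\ell$ be the least $T$ for which $\Sc^T([0,\ell))=\Sc([0,\ell))$. Its order is the wandering exponent of \cite{LVF}.

\begin{tm}\label{tm:T}
{\rm(a)} For all even $\ell\ge2$ and $K>0$, $\Pv\{T_\ell\ge K\ell^{2/3}\}\le CK^{-8}$.

{\rm(b)} For each $\ve>0$ there is $\delta>0$ such that $\Pv\{T_\ell\le\delta\ell^{2/3}\}\le\ve$ for all large even $\ell$.
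\end{tm}

\subsection{Code distance and negativity}

The steady state on an interval $Q$ is the normalized projection onto a stabilizer code with $S(Q)$ logical qubits. An interval $W\subset Q$ is {\sl correctable in} $Q$ if every Pauli string supported in $W$ that commutes with $\Sc(Q)$ belongs to $\Sc(Q)$. This is the usual condition for recovery from the erasure of $W$.

\begin{tm}\label{tm:code}
Let $W\subset Q$ be nonempty deterministic intervals.

{\rm(a)} For each $\ve>0$ there is $\delta>0$ with the following property. If $Q$ extends at least $n$ qubits beyond $W$ on both sides and $|W|\le\delta n^{1/3}$, then $W$ is correctable in $Q$ with probability at least $1-\ve$.

{\rm(b)} If $|W|\ge K|Q|^{1/3}$, then $W$ is correctable in $Q$ with probability at most $CK^{-2}$.
\end{tm}

So at any given location in the bulk, the contiguous code distance is of order $|Q|^{1/3}$. We make no claim about the worst location.

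\begin{cor}\label{cr:closed}
Let $W$ and $Q$ be as in Theorem \ref{tm:code}{\rm(a)}. Run the circuit without erasures, for at least $|Q|/2$ layers, on any finite chain that contains $Q$. With probability at least $1-\ve$, for every initial state and every possible measurement record, the final reduced state on $W$ is a stabilizer state with group $\Sc(W)$. In particular its entropy is $S(W)$.
\end{cor}

For even $n$ let $\rho$ be the steady state on $[-n,n)$. Let $I_n$ be the mutual information between the two halves. The logarithmic negativity $\Ec_n$ is the base two logarithm of the trace norm of the partial transpose of $\rho$ on one half.

\begin{tm}\label{tm:neg}
For all large even $n$, \ $c\,n^{1/3}\le2\,\Ev\,\Ec_n\le\Ev I_n\le Cn^{1/3}$.
\end{tm}

\section{Stabilizers, subspaces and particles}\label{sc:part}

\subsection{Flows}

Consider arrays $w(\tau,x)\in\Fb$ with $\tau\in\Zb$ and $x\ge0$. At the brick of layer $x$ on $(\tau,\tau+1)$ write
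\[
w_{\rm in}=(w(\tau,x),w(\tau+1,x)),\qquad w_{\rm out}=(w(\tau,x-1),w(\tau+1,x-1)).
\]
Call $w$ an {\sl $X$-flow} if $w_{\rm out}=\theta^{\pm1}w_{\rm in}$ at each brick $\mathsf D^{\pm1}$, and $w_{\rm in},w_{\rm out}\in\{00,11\}$ at each measurement. A {\sl $Z$-flow} is defined in the same way with $\theta^{\mp1}$. The {\sl surface} of a flow is $w(\cdot,0)$. A flow is {\sl supported in} $A$ if its columns $w(\tau,\cdot)$ vanish for $\tau\notin A$.

Since $\theta^{-1}(u,v)=(u+v,u)$, the condition for an $X$-flow at a brick can be rewritten as
\begin{equation}\label{eq:side}
(w(\tau+1,x-1),w(\tau+1,x))=g\,(w(\tau,x-1),w(\tau,x)),
\end{equation}
where $g$ is the identity at a measurement and $g=\theta^{\mp1}$ at $\mathsf D^{\pm1}$. For $Z$-flows $g$ is replaced by $g^{-1}$, which is also its inverse transpose. The two kinds of flows therefore have the same law. Unless stated otherwise we speak of $X$-flows.

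For even $\tau$ call $(w(\tau,x))_{x\ge1}$ the {\sl state}, $w(\tau,0)$ the {\sl input}, and $w(\tau+1,0)$ the {\sl output}. By \eqref{eq:side}, the flow conditions say exactly that the output and the state at $\tau+2$ are obtained from the input and the state at $\tau$ by a certain linear bijection.

\begin{lm}\label{lm:flow}
$\Sc^T(A)$ is the direct sum of an $X$-part and a $Z$-part. These consist of the surfaces of the $X$-flows, respectively $Z$-flows, that are supported in $A$ and vanish for $x\ge T$. A flow supported in $A$ is determined by its surface and vanishes for $x\ge|A|/2$. For $A\subset Q$, the elements of $\Sc(Q)$ supported in $A$ form $\Sc(A)$.
\end{lm}
\begin{proof}
Use the update rules for stabilizer groups, starting from the trivial group. Conjugation by $\mathsf D$ acts on $X$-strings by $\theta$ and on $Z$-strings by $\theta^{-1}$. A Bell measurement keeps the strings that commute with $X\otimes X$ and $Z\otimes Z$, and adjoins these two. An erasure keeps the strings that are trivial on the erased qubit. These are the flow conditions. For the erasures, note that at a brick that straddles an end of $A$, \eqref{eq:side} forces all four values to vanish.

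By \eqref{eq:side} the support of a column grows by at most one per step, in either direction. This gives the bound on $x$. If the inputs vanish up to a certain column then so does the flow, and the same holds from the right with outputs. This gives the other assertions.
\end{proof}

\subsection{The circuit read sideways}

From now on we call $\tau$ the {\sl time} and $x$ the {\sl site}. In the step from $\tau$ to $\tau+1$, independent random {\sl gates} $g\in\{1,\theta,\theta^{-1}\}$ act on the pairs of sites $(y,y+1)$ with $y+\tau$ even. Add independent gates with the same law for $y<0$.

To stay in finite dimension we keep only the sites $-M<y\le M$ and the gates between them. Let $V$ be the vector space with basis $\{e_y\}$, and let $V_x$ be the span of $\{e_y:y\le x\}$. Let $G_\tau$ be the evolution from time 0 to time $\tau\in\Zb$. To a point $a=(x_a,\tau_a)$ attach the subspace
\[
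F_a=G_{\tau_a}^{-1}V_{x_a}.
\]
With $j=s_0/2$ define
\begin{align*}
H(a,b)&=\dim(F_a+F_b)-\dim F_b,\\
\bar H(a,b)&=\dim(F_a+F_b)-\tfrac12(\dim F_a+\dim F_b)-j|\tau_a-\tau_b|.
\end{align*}
Thus $\bar H$ is symmetric, and $\bar H(a,b)=H(a,b)+\frac12(x_b-x_a)-j|\tau_a-\tau_b|$.

The space $G_\sigma F_a$ lies between $V_{x_a-m}$ and $V_{x_a+m}$, where $m=|\sigma-\tau_a|$. Hence inclusions and codimensions among sums of the spaces $F_a$ do not depend on $M$, as long as the light cones involved fit. In an estimate that concerns a time span $m$ we center the picture and take $M=3m$.

The space of states is $E=V/V_0$, and we write $V_y$ also for its image in $E$. For even $t$ and $\tau$ put
\[
U(t;\tau)=G_\tau\Bigl(\sum_\sigma F_{(0,\sigma)}\Bigr)\Big/V_0,\qquad N(t,\tau)=N(\tau,t)=\dim U(t;\tau),
\]
where $\sigma$ runs over the integers between $t$ and $\tau$, inclusive. In words, we start from $V_0$ at time $t$ and add $V_0$ again after each step. This amounts to ignoring the value that leaves through site 0 and choosing the next one freely. So for $t\le\tau$, $U(t;\tau)$ is the set of states that can be reached at time $\tau$ from the state 0 at time $t$. For $t\ge\tau$ it is the set of states from which 0 can be reached at time $t$.

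\begin{lm}\label{lm:SN}
Let $A=[t_1,t_2)$, and let superscripts indicate the kind of flow. Then
\[
S(A)=N^X(t_1,t_2)+N^Z(t_1,t_2).
\]
For even $\tau\in[t_1,t_2]$ let $U_i=U(t_i;\tau)$. The states at time $\tau$ of the flows supported in $A$ form $U_1\cap U_2$, and
\begin{equation}\label{eq:cap}
\dim(U_1\cap U_2)=N(t_1,\tau)+N(\tau,t_2)-N(t_1,t_2).
\end{equation}
\end{lm}
\begin{proof}
Flows supported in $A$ correspond to strings of $|A|/2$ inputs that lead from the state 0 to the state 0. They form a space of dimension $|A|/2-N(t_1,t_2)$. Lemma \ref{lm:flow} gives the formula for $S(A)$. The rest follows from the definitions, since $\dim(U_1+U_2)=N(t_1,t_2)$.
\end{proof}

\subsection{The stochastic six-vertex model}\label{sc:6v}

A subspace $U\subset V$ has a {\sl particle} at $y$ if some vector of $U$ has its last nonzero coordinate at $y$. We write $\eta(y)$ for the indicator of this, and $\eta[y,y']$ for the number of particles in $[y,y']$. A larger subspace has a larger set of particles. There are $\dim(U\cap V_x)$ particles at sites $\le x$, so
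\[
h_U(x,\tau)=\dim(U+F_{(x,\tau)})-\dim F_{(x,\tau)}
\]
counts the particles of $G_\tau U$ to the right of $x$.

A gate on $(y,y+1)$ preserves every $V_x$ with $x\ne y$. It can thus change the particles only if exactly one of the two sites is occupied. In that case the image of $U\cap V_{y+1}$ in $V_{y+1}/V_{y-1}$ is a line, and the particle is at $y$ precisely when this line is spanned by $e_y$. Now $\theta$ permutes the three lines of $\Fb^2$ cyclically. Hence, whatever the past,
\begin{align*}
&(1,0)\to(0,1)\quad\text{with probability }b_1=1-p,\\
&(0,1)\to(1,0)\quad\text{with probability }b_2=(1-p)/2.
\end{align*}
This is the stochastic six-vertex model with time running along the diagonal, and $\kappa=(1-b_1)/(1-b_2)$.

The {\sl step process} starts from $U=V_0$. It is invariant in law under the reflection $y\mapsto1-y$ combined with the exchange of particles and holes. Gates and their inverses have the same law. So for any point $a$ and either sign, the particles of $G_{\tau_a\pm m}F_a$ form a translate of the step process at time $m$ or $m-1$. The second case occurs when the first step has no gate on $(x_a,x_a+1)$. This unit of time only affects constants. We shall prove estimates for $a=(0,0)$ and forward time, and use them in general.

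The variable $H((0,0),(0,m))$ is, up to a bounded error, the height at $(m/2,m/2)$ of the model in a quadrant studied in \cite{BCG}. As $0<b_2<b_1<1$, Theorem 1.2 of that paper at $x=y=1$ reads as follows.

\begin{tm}[Borodin, Corwin, Gorin]\label{tm:BCG}
As $m\to\infty$, $m^{-1/3}\bar H((0,0),(0,m))$ converges in law to $-c_*\chi$, where $c_*>0$ and $\chi$ has the GUE Tracy--Widom distribution.
\end{tm}

We also recall that $\log\Pv\{\chi>r\}\sim-\frac43r^{3/2}$ and $\log\Pv\{\chi<-r\}\sim-\frac1{12}r^3$ as $r\to\infty$ \cite{RRV}.

\section{Preliminaries}\label{sc:prel}

\subsection{Subspaces in general position}

Let $\Bc$ be the group of invertible maps that preserve every $V_y$. A random subspace is {\sl invariant} if its law is $\Bc$-invariant.

\begin{lm}\label{lm:inv}
The subspaces $G_\sigma F_a\subset V$ and $U(t;\tau)\subset E$ are invariant.
\end{lm}
\begin{proof}
Each $V_x$ is invariant, and adding $V_0$ preserves invariance. It remains to check one gate $g$, acting on $(y,y+1)$. Let $B$ be uniform on $\Bc$ and independent of $g$. It suffices to show that the law of $gB$ is invariant under left multiplication by $\Bc$. Given $g$, the product $gB$ is uniform on the coset $g\Bc$. This coset is determined by $gV_y$, which is one of the three spaces strictly between $V_{y-1}$ and $V_{y+1}$. The group $\Bc$ fixes $V_y$ and permutes the other two, and these two are equally likely.
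\end{proof}

In the next lemma the sites are relabeled $1,\dotsc,n$, so that it applies to both $V$ and $E$.

\begin{lm}\label{lm:gen}
Let $U_1,U_2\subset\Fb^n$ be fixed subspaces with particles $\eta_1,\eta_2$, and let $B$ be uniform on $\Bc$. Put
\begin{equation}\label{eq:Phi}
\Phi(y)=\eta_1[1,y]+\eta_2[1,y]-y,\qquad\Phi^*=\max_{0\le y\le n}\Phi(y).
\end{equation}

{\rm(a)} $\dim(BU_1\cap U_2)\ge\Phi^*$ and $\Ev\,2^{\dim(BU_1\cap U_2)}\le(n+1)2^{\Phi^*}$.

{\rm(b)} $\Pv\{BU_1\cap U_2\not\subset V_z\}\le\sum_{y>z}2^{\Phi(y)}$.

{\rm(c)} $\Pv\{V_z\not\subset BU_1+U_2\}\le\sum_{y<z}2^{\Phi(y)-\Phi^*}$.
\end{lm}
\begin{proof}
The first claim is a count of dimensions inside $V_y$. The group $\Bc$ acts transitively on the $2^{y-1}$ vectors whose last nonzero coordinate is $y$. At most $2^{\eta_i[1,y]-1}$ of them lie in $U_i$. So their expected number in $BU_1\cap U_2$ is at most $2^{\Phi(y)-1}$. This proves (a) and (b).

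For (c) let $\ef=n-\dim U_1-\dim U_2$ and $d_i(y)=\dim(U_i+V_y)^\perp$. Then
\begin{equation}\label{eq:dual}
d_1(y)+d_2(y)-(n-y)=\ef+\Phi(y).
\end{equation}
The group $\Bc$ acts transitively on the $2^{n-y-1}$ functionals whose {\sl first} nonzero coordinate is $y+1$. As before, their expected number in $(BU_1+U_2)^\perp$ is at most $2^{\ef+\Phi(y)-1}$. By (a) this annihilator has dimension at least $\ef+\Phi^*$. On the event in (c), at least half of its elements are nonzero on $V_z$. Markov's inequality finishes the proof.
\end{proof}

If $U_1$ and $U_2$ are independent and invariant, the lemma applies to them conditionally on their particles, with $B$ omitted.

\subsection{Stationary processes}

Let $\beta=-\frac12\log\kappa>0$ and
\[
\vr_\pm(\nu)=\frac{e^{\nu\pm\beta}}{1+e^{\nu\pm\beta}},\qquad\vr=\frac{\vr_++\vr_-}2,\qquad J=\frac{\vr_+-\vr_-}2.
\]
Then $\vr(0)=\frac12$, $0<\vr'\le\frac14$ and $J(0)=j$. The function $J$ is even, $J'>0$ on $(-\infty,0)$, and $J''(0)<0$.

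Take $B$ uniform on $\Bc$ and $\xi_y$ uniform on $(0,1)$, independent of each other and of the gates. For $\la,\mu\in[-\infty,\infty)$ let $\nu_y=\la$ for $y\le0$ and $\nu_y=\mu$ for $y>0$. Define
\[
U^{\la,\mu}=B\,\operatorname{span}\{e_y:\xi_y\le\vr_\pm(\nu_y)\},
\]
with the sign $+$ for even $y$ and $-$ for odd $y$. These subspaces increase with $\la$ and $\mu$. For $U=U^{\la,\mu}$ set
\[
\bar h^{\la,\mu}(x,\tau)=h_U(x,\tau)-h_U(0,0)+x/2-j\tau.
\]

The first part of the next lemma is the Burke property, known for this model from \cite{Agg}. We prove it by adding one vertex at a time, as in \cite{BCS}. The second part is the six-vertex form \cite{LS} of an identity from \cite{Rai,EJS}.

\begin{lm}\label{lm:burke}
The occupation variables of $G_mU^{\la,\la}$ in $[-m,m]$ are independent, with means alternating between $\vr_+(\la)$ and $\vr_-(\la)$. Let $|x|\le m$ with $x+m$ even, and
\[
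f(\nu)=m(J(\nu)-j)-x(\vr(\nu)-\tfrac12).
\]
Then $\Ev\bar h^{\la,\la}(x,m)=f(\la)$, and for real $\la,\mu$
\begin{equation}\label{eq:mgf}
\Ev\exp\bigl\{(\mu-\la)\bar h^{\la,\mu}(x,m)\bigr\}=\exp\int_\la^\mu f(\nu)\,d\nu.
\end{equation}
\end{lm}
\begin{proof}
Suppose the two variables that enter a gate are independent, with means $\vr_+$ on the left and $\vr_-$ on the right. The probabilities of $(0,1)$ and $(1,0)$ satisfy $P_{01}=\kappa P_{10}$. After the gate, $(0,1)$ has probability $b_1P_{10}+(1-b_2)P_{01}=P_{10}$. So the variables leave independent, with their means exchanged. By induction, after any set of gates that is closed under going backwards in time, the outgoing variables are independent. A variable has mean $\vr_+$ if it enters its next gate on the left, and $\vr_-$ otherwise. This proves the first claim.

Let $n=x+m$. Telescoping along the points $(x+k,m-k)$ gives
\[
h_U(x,m)-h_U(n,0)=\sum_{k=1}^m\eta_{m-k}(x+k),
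\]
where $\eta_\tau$ denotes the particles of $G_\tau U$. For $\mu=\la$ this sum is Binomial$(m,\vr_+(\la))$ by the above, which gives the mean. Its conditional law depends only on the initial particles at sites $\le n$. Changing the parameter from $\la$ to $\mu$ on the sites $1,\dotsc,n$ has likelihood ratio
\[
\exp\Bigl\{(\mu-\la)\bigl(h_U(0,0)-h_U(n,0)\bigr)-n\int_\la^\mu\vr\Bigr\}.
\]
Hence for $U=U^{\la,\mu}$,
\[
\Ev\, e^{(\mu-\la)(h_U(x,m)-h_U(0,0))}=\exp\int_\la^\mu(m\vr_+-n\vr)=\exp\int_\la^\mu(mJ-x\vr).\qedhere
\]
\end{proof}

For $b=(x,m)$ with $|x|\le m$ define
\[
\Gamma^{\la,\mu}=\min_y\bigl\{\bar h^{\la,\mu}(y,0)+\bar H((y,0),b)\bigr\}.
\]
This variable does not depend on $B$. Apply Lemma \ref{lm:gen}(a) to $U=U^{\la,\mu}$ and $F_b$. Here $\Phi(y)=\dim U-h_U(y,0)-H((y,0),b)$ and $h_U(b)=\dim U-\dim(U\cap F_b)$. With $\Ev_B$ denoting the average over $B$, we get an approximate variational formula:
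\begin{equation}\label{eq:var}
\bar h^{\la,\mu}(b)\le\Gamma^{\la,\mu}\le\bar H((0,0),b),\qquad\Ev_B\,2^{\Gamma^{\la,\mu}-\bar h^{\la,\mu}(b)}\le7m.
\end{equation}
For the rest of this section $\al=m^{-1/3}$. If $|\mu-\la|\le\al$, then
\begin{equation}\label{eq:mgf2}
\Ev\exp\{(\mu-\la)\Gamma^{\la,\mu}\}\le C\exp\int_\la^\mu f(\nu)\,d\nu.
\end{equation}
For $\mu<\la$ this is immediate from \eqref{eq:mgf}. For $\mu>\la$ use Jensen's inequality for $\Ev_B$, together with $\al\log(7m)\le C$. The parity of $x+m$ no longer matters, because a unit change in $x$ changes $\bar h$ and $f$ by at most $\frac12$.

\subsection{Exit point and comparison of profiles}

\begin{lm}\label{lm:comp}
There is $C_0\ge4$ with the following property. Let $1\le K\le m^{1/3}/C_0$ and $\la=-C_0K\al$. There is a random $\Delta\ge0$ such that at time $m$, in every set of sites $\le Km^{2/3}$, the step process has at most $\Delta$ fewer particles than $G_mU^{\la,\la}$. For all $r>0$,
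\[
\Pv\{\Delta>r\}\le Ce^{-K/2}+7m\,2^{-r}.
\]
\end{lm}
\begin{proof}
Let $x=\lfloor Km^{2/3}\rfloor$ and $b=(x,m)$. The space $U^{\la,-\infty}$ is contained in both $V_0$ and $U^{\la,\la}$. So we can let $\Delta$ be the number of particles at sites $\le x$ that belong to $G_mU^{\la,\la}$ but not to $G_mU^{\la,-\infty}$. This number equals $\bar h^{\la,-\infty}(b)-\bar h^{\la,\la}(b)$.

Split the minimum as $\Gamma^{\la,\mu}=\Gamma_-^\la\wedge\Gamma_+^\mu$, according to $y\le0$ or $y>0$. Then $\Gamma_-^\la$ is nondecreasing in $\la$ and $\Gamma_+^\mu$ is nonincreasing in $\mu$. If $\Gamma_-^\la\le\Gamma_+^\la$, then $\Delta\le\Gamma^{\la,\la}-\bar h^{\la,\la}(b)$. By \eqref{eq:var} this exceeds $r$ with probability at most $7m2^{-r}$.

If $\Gamma_+^\la<\Gamma_-^\la$, then $\Gamma^{\la,\la+\al}=\Gamma_+^{\la+\al}=\Gamma^{\la+2\al,\la+\al}$. By the Cauchy--Schwarz inequality and \eqref{eq:mgf2},
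\begin{align*}
\Pv\{\Gamma_+^\la<\Gamma_-^\la\}^2&\le\Ev\exp\{\al\Gamma^{\la,\la+\al}\}\;\Ev\exp\{-\al\Gamma^{\la+2\al,\la+\al}\}\\
&\le C\exp\int_\la^{\la+\al}\bigl(f(\nu)-f(\nu+\al)\bigr)\,d\nu.
\end{align*}
On $[\la,\la+2\al]\subset[-1,0]$ we have $f'(\nu)\ge cm|\nu|-x/4\ge Km^{2/3}$ if $C_0$ is large. The last bound is then at most $Ce^{-K}$.
\end{proof}

\begin{lm}\label{lm:prof}
Let $Y(y)=\bar H((0,0),(y,m))$ with $m\ge1$.

{\rm(a)} For $|y|\le3m^{2/3}$ and $r>0$, \ $\Pv\{|Y(y)|>rm^{1/3}\}\le C\exp(-cr^{2/3})$.

{\rm(b)} For $0\le z\le m$, \ $\Pv\{\min_{|y|\ge z}Y(y)<cz^2/m\}\le C\exp(-czm^{-2/3})$.
\end{lm}
\begin{proof}
Let $K\ge1$, and call an event {\sl likely} if its complement has probability at most $Ce^{-cK}$. Write $u=|y|m^{-2/3}$.

{\sl Step 1.} It is likely that
\begin{equation}\label{eq:osc}
|Y(y)-Y(y')|\le CKm^{1/3}\quad\text{whenever }|y|,|y'|\le Km^{2/3},\ |y-y'|\le m^{2/3}.
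\end{equation}
For $y<y'$ we have $Y(y)-Y(y')=\eta[y+1,y']-(y'-y)/2$, where $\eta$ is the step process at time $m$. So the claim is trivial for $K>m^{1/3}/C_0$. Otherwise apply Lemma \ref{lm:comp} with $r=Km^{1/3}$. The stationary process there has density at least $\frac12-CK\al$. By Hoeffding's maximal inequality, it is likely that its centered partial sums vary by at most $Km^{1/3}$ on each of $CK$ overlapping windows of length $2m^{2/3}$. This bounds $Y(y)-Y(y')$ from below. The bound from above follows because $Y(-\,\cdot)$ has the law of $Y$, by the particle-hole symmetry.

{\sl Step 2.} For $|x|\le m$ and $|\nu|\le2$, Taylor's formula gives $f(\nu)\ge-\vr'(0)x\nu-Cm\nu^2$. Take $\nu=-c_1x/m$ with $c_1>0$ small, and $(\la,\mu)=(\nu+\al/2,\nu-\al/2)$. Then \eqref{eq:var} and \eqref{eq:mgf2} give
\[
\Ev\, e^{-\al Y(x)}\le C\exp(-c\al x^2/m).
\]
Apply Markov's inequality at the points $x=\pm k\lfloor m^{2/3}\rfloor$, allowing a deviation $(K+k)m^{1/3}$. Apply also \eqref{eq:osc} with $K+k$ in place of $K$, and sum over $k\ge0$. It is thus likely that for all $|y|\le m$
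\begin{equation}\label{eq:par}
Y(y)\ge(cu^2-CK)m^{1/3},\qquad|Y(y)-Y(0)|\le C(K+u)(1+u)m^{1/3}.
\end{equation}
For $|y|\ge m$ the function $Y$ increases in $|y|$ with slope $\frac12$. Part (b) follows by taking $K$ to be a small multiple of $z^2m^{-4/3}$. If that number is below 1, the bound is trivial.

{\sl Step 3.} Let $b=(0,m)$. By time reversal, \eqref{eq:par} is also likely for $Y'(y)=\bar H((y,0),b)$, and $Y'(0)=Y(0)$. Take $(\la,\mu)=(-\al/2,\al/2)$. Now $f\le0$, so by \eqref{eq:mgf2} it is likely that $\Gamma^{\la,\mu}\le Km^{1/3}$. The two-sided walk $\bar h^{\la,\mu}(\cdot,0)$ has steps $\pm\frac12$ and mean $O(1+\al|y|)$. By Hoeffding's inequality, it is likely that it is at least $-C(K+u)m^{1/3}$ for all $y$.

The minimum defining $\Gamma^{\la,\mu}$ is attained at some $|y|\le m$. On the likely events, this $y$ satisfies
\[
(cu^2-CK)m^{1/3}\le Y'(y)\le C(K+u)m^{1/3}.
\]
Hence $u\le C\sqrt K$, and then $Y(0)\le CK^{3/2}m^{1/3}$ by the second part of \eqref{eq:par}. Together with \eqref{eq:par} for $Y$, this proves (a).
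\end{proof}

\section{Upper bound}\label{sc:ub}

We now bring in the reservoir. For points $a,b$ with $x_a,x_b\ge0$ and $\tau_a<\tau_b$ define
\begin{align*}
R(a,b)&=\dim\Bigl(F_a+F_b+\sum_{\sigma=\tau_a}^{\tau_b}F_{(0,\sigma)}\Bigr)-\dim(F_a+F_b),\\
\bar N(a,b)&=\bar H(a,b)+R(a,b).
\end{align*}
These variables depend only on the gates between times $\tau_a$ and $\tau_b$. The variable $R$ is nonnegative, and nonincreasing in $x_a$ and $x_b$. For even $\ell$,
\[
\bar N((0,0),(0,\ell))=N(0,\ell)-j\ell.
\]
If two subspaces both contain $F_{a'}$, the dimension of their sum is at most the sum of their dimensions minus $\dim F_{a'}$. Consequently
\begin{equation}\label{eq:sub}
\bar N(a,b)\le\bar N(a,a')+\bar N(a',b)\qquad\text{for }\tau_a<\tau_{a'}<\tau_b,\ x_{a'}\ge0.
\end{equation}

The first lemma replaces the bound on the transversal fluctuations of a geodesic.

\begin{lm}\label{lm:mid}
Let $a=(x,t)$ and $b=(x,t+m)$ with $m\ge2$. Let $\tau=t+\lfloor m/2\rfloor$ and $z\ge0$. Then
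\[
D=\dim(F_a+F_b+F_{(x-z,\tau)})-\dim(F_a+F_b)
\]
satisfies $\|D\|_q\le Cm^{1/3}\exp(-czm^{-2/3})$.
\end{lm}
\begin{proof}
Put $u=zm^{-2/3}$ and $\Psi(y)=\bar H(a,(y,\tau))+\bar H((y,\tau),b)$. The variable $D$ is largest for $z=0$, so $D\le\Psi(x)-\bar H(a,b)$ by the count behind \eqref{eq:sub}. Lemma \ref{lm:prof}(a) gives $\|D\|_{2q}\le Cm^{1/3}$. It remains to prove $\Pv\{D>0\}\le Ce^{-cu}$. We may assume $u\ge1$. We may also assume $z\le\lfloor m/2\rfloor$, since otherwise $F_{(x-z,\tau)}\subset F_a$.

The spaces $G_\tau F_a$ and $G_\tau F_b$ are independent and invariant, and their function $\Phi$ is a constant minus $\Psi$. By Lemma \ref{lm:prof}, outside an event of probability $Ce^{-cu}$ we have $\Psi(y)-\Psi(x)\ge cu^2m^{1/3}$ for all $y\le x-z$. Lemma \ref{lm:gen}(c) now gives
\[
\Pv\{D>0\}\le Ce^{-cu}+Cm\,2^{-cu^2m^{1/3}}\le Ce^{-cu}.\qedhere
\]
\end{proof}

We extend this to all times by dyadic chaining, as is done for geodesics in \cite{BSS}. Let $\gamma=\frac34\,2^{2/3}$, and note that $\gamma>1$ and $\gamma^8>2$.

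\begin{lm}\label{lm:R}
If $m=\tau_b-\tau_a$ and $x_a,x_b\ge um^{2/3}$ with $u\ge\frac16$, then $\|R(a,b)\|_q\le Cm^{1/3}e^{-cu}$.
\end{lm}
\begin{proof}
By monotonicity we may take $x_a=x_b=x$. Let $\mathcal T_0=\{\tau_a,\tau_b\}$, and obtain $\mathcal T_{k+1}$ by bisecting each gap of $\mathcal T_k$ that has length at least 2. There are at most $2^k$ such gaps, each of length at most $2^{1-k}m$. Put $x_k=\lfloor(3/4)^kx\rfloor$ and
\[
\Sigma_k=\sum_{i\le k}\ \sum_{\sigma\in\mathcal T_i}F_{(x_i,\sigma)}.
\]
Then $\Sigma_0=F_a+F_b$, and for large $k$ the space $\Sigma_k$ contains every $F_{(0,\sigma)}$ with $\tau_a\le\sigma\le\tau_b$. The codimension of $\Sigma_k$ in $\Sigma_{k+1}$ is at most the sum, over the bisected gaps, of the variables $D$ of Lemma \ref{lm:mid} with $z=x_k-x_{k+1}\ge\frac14(3/4)^kx-1$. Hence
\[
\|R(a,b)\|_q\le Cm^{1/3}\sum_{k\ge0}2^k\exp(-cu\gamma^k)\le Cm^{1/3}e^{-cu}.\qedhere
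\]
\end{proof}

To handle endpoints on the boundary we move away from it on dyadic scales, in the manner of \cite{BGHH}.

\begin{tm}\label{tm:ub}
If $m=\tau_b-\tau_a\ge1$ and $0\le x_a,x_b\le m^{2/3}$, then $\|\bar N(a,b)\|_q\le Cm^{1/3}$.
\end{tm}
\begin{proof}
Since $\bar N\ge\bar H$, only a bound from above is needed. Assume $m\ge3$, and let $k$ be maximal with $2^k\le m/3$. Between $a$ and $b$ insert the points
\[
\bigl(x_a\vee\lfloor2^{2i/3}\rfloor,\ \tau_a+2^i\bigr)\quad\text{and}\quad\bigl(x_b\vee\lfloor2^{2i/3}\rfloor,\ \tau_b-2^i\bigr),\qquad0\le i\le k.
\]
Consider two points that are consecutive in time, with time difference $n$. Their sites differ by at most $3n^{2/3}$. If $n=1$ then $R=0$ for this pair. If $n>1$ then both sites are at least $n^{2/3}/6$. By Lemmas \ref{lm:prof}(a) and \ref{lm:R}, the variable $\bar N$ of the pair has norm at most $Cn^{1/3}$. These bounds sum to at most $Cm^{1/3}$, and \eqref{eq:sub} concludes the proof.
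\end{proof}

By Lemma \ref{lm:SN},
\begin{equation}\label{eq:Sbar}
S_\ell-s_0\ell=(\bar N^X+\bar N^Z)((0,0),(0,\ell)).
\end{equation}
So Theorem \ref{tm:ub} gives all the upper bounds in Theorem \ref{tm:S}.

\section{Lower bound}\label{sc:lb}

We have $\bar N\ge\bar H$, and $\Ev\bar h^{0,0}(0,\ell)=0$ by Lemma \ref{lm:burke}. So \eqref{eq:var} gives
\begin{equation}\label{eq:mean}
\Ev N(0,\ell)\ge j\ell\qquad\text{for all even }\ell.
\end{equation}
The strict lower bounds come from the next lemma. Its proof adapts the Brownian comparison used in \cite{BCS} to show that exit points are not small.

\begin{lm}\label{lm:gap}
Let $n$ and $\tau_1\le\tau_2$ be even. Let $\Phi^*_n$ be the maximum in \eqref{eq:Phi} for $U_1=U(\tau_1-n;\tau_1)$ and $U_2=U(\tau_2+n;\tau_2)$. Its law does not depend on $\tau_1,\tau_2$, and
\[
\lim_{\delta\searrow0}\ \limsup_{n\to\infty}\ \Pv\{\Phi^*_n\le\delta n^{1/3}\}=0.
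\]
\end{lm}
\begin{proof}
The two subspaces are independent. On the sites $y\ge1$, the particles of each contain those of a step process at time $n$ or $n-1$. Fix $K\ge2$ and apply Lemma \ref{lm:comp} to both, with $r=n^{1/4}$ and independent auxiliary variables. Outside an event of probability $Ce^{-K/2}+o(1)$,
\[
\Phi(y)\ge\eta_1'[1,y]+\eta_2'[1,y]-y-2n^{1/4}\qquad\text{for }0\le y\le n^{2/3},
\]
where $\eta_1',\eta_2'$ are independent stationary configurations. By Lemma \ref{lm:burke} and Donsker's theorem, the right-hand side, with $y$ scaled by $n^{2/3}$ and values by $n^{1/3}$, converges to a nondegenerate Brownian motion on $[0,1]$. Its drift is finite and depends on $K$. Its maximum is almost surely positive. The double limit is therefore at most $Ce^{-K/2}$, and $K$ is arbitrary.
\end{proof}

By \eqref{eq:cap} and Lemmas \ref{lm:gen}(a) and \ref{lm:gap},
\[
2\Ev N(0,\ell)-\Ev N(0,2\ell)\ge\Ev\Phi^*_\ell\ge c\,\ell^{1/3}
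\]
for large $\ell$. Using \eqref{eq:mean} at $2\ell$ we obtain
\begin{equation}\label{eq:meanlb}
\Ev S_\ell-s_0\ell=2\Ev N(0,\ell)-2j\ell\ge c\,\ell^{1/3}.
\end{equation}

For the variance we must exclude that the two terms in \eqref{eq:Sbar} cancel. We have no information on their joint law, so we use the fact that the two Tracy--Widom tails are unequal.

\begin{lm}\label{lm:low}
$\liminf_{\ell\to\infty}\Pv\{S_\ell\le s_0\ell\}>0$.
\end{lm}
\begin{proof}
Write $\Xi=\bar N^X+\bar N^Z$. By the tail asymptotics we can fix $K$ so large that
\[
3\ve:=\Pv\{-c_*\chi\le-K-2\}-\Pv\{-c_*\chi>K\}>0.
\]
Let $a=(x,t)$ and $b=(x,t+m)$. Apply Theorem \ref{tm:BCG} to each kind of flow separately. For large $m$,
\[
\Pv\{\bar H^X(a,b)+\bar H^Z(a,b)\le-2m^{1/3}\}\ge2\ve.
\]
Take $x=\lceil um^{2/3}\rceil$. By Lemma \ref{lm:R} we can fix an integer $u\ge2$ so that $R^X+R^Z$ exceeds $m^{1/3}$ with probability at most $\ve$. Then
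\[
\Pv\{\Xi(a,b)\le-m^{1/3}\}\ge\ve.
\]

Next consider two points, one at site 0 and one at site $x$, whose time difference lies in $[u^2m,2u^2m]$. By Theorem \ref{tm:ub} there is an integer $k=k(u)$ such that, for large $m$, their $\Xi$ is at most $km^{1/3}$ with probability at least $\frac12$.

Given a large $\ell$, let $m=\lfloor\ell/(2k+2u^2)\rfloor$. Go from $(0,0)$ to $(x,u^2m)$, then take $2k$ steps of duration $m$ at site $x$, and then go to $(0,\ell)$. The variables $\Xi$ of these pieces are independent. With probability at least $\ve^{2k}/4$ their sum is nonpositive. Now use \eqref{eq:sub} and \eqref{eq:Sbar}.
\end{proof}

By \eqref{eq:meanlb} and Lemma \ref{lm:low}, $S_\ell$ lies $c\,\ell^{1/3}$ below its mean with probability bounded away from zero. This completes the proof of Theorem \ref{tm:S}.

\section{The depth of the stabilizers}\label{sc:depth}

By Lemma \ref{lm:flow}, $T_\ell$ is the least $T$ such that all flows of both kinds supported in $[0,\ell)$ vanish for $x\ge T$.

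\begin{lm}\label{lm:one}
Let $t_1<\tau<t_2$ be even, $m=t_2-t_1$, and $|\tau-t_i|\ge m/3$ for $i=1,2$. Let $U_i=U(t_i;\tau)$. Then for $z\ge1$,
\[
\Pv\{U_1\cap U_2\not\subset V_z\}\le C(zm^{-2/3})^{-8}.
\]
\end{lm}
\begin{proof}
We may assume that $u=zm^{-2/3}\ge1$ and that $z\le|\tau-t_i|$ for both $i$. Let $a_i=(0,t_i)$. The space $U_i$ has $N(t_i,\tau)$ particles, and at least $H(a_i,(y,\tau))$ of them lie to the right of $y$. Hence
\[
\Phi(y)\le\sum_{i=1,2}\bigl[N(t_i,\tau)-j|\tau-t_i|-\bar H(a_i,(y,\tau))\bigr].
\]
Use Theorem \ref{tm:ub} with $q=4$, and Lemma \ref{lm:prof}(b). Outside an event of probability $Cu^{-8}$, we get $\Phi(y)\le-cu^2m^{1/3}$ for all $y>z$. Lemma \ref{lm:gen}(b) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:T}]
(a) Let $K\ge2$. Bisect $[0,\ell]$ repeatedly at even times until all gaps have length 2. In round $k\ge0$ at most $2^k$ gaps are split, each of length at most $2^{1-k}\ell$. Let $z_k$ be the largest even integer not above $(3/4)^kK\ell^{2/3}$. In every round that takes place, the rounding loses at most a factor 2. Put $x_k=z_0+\dotsb+z_{k-1}$, with $x_0=0$.

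Suppose a flow vanishes for $x>x_k$ at both ends of a gap of round $k$. Its part beyond $x_k$ then goes from the state 0 to the state 0 in the system whose reservoir is at $x_k$. By Lemmas \ref{lm:SN} and \ref{lm:one} for that system, outside an event of probability $C(K\gamma^k)^{-8}$, all such flows vanish for $x>x_{k+1}$ at the new time. These probabilities sum to at most $CK^{-8}$ over all gaps and rounds. On the remaining event, all flows supported in $[0,\ell)$ vanish for $x>4K\ell^{2/3}$ at even times, and for $x>4K\ell^{2/3}+1$ at odd times. The same holds for $Z$-flows. This proves (a).

(b) Dimension is submodular, so
\[
N(0,n+2)+N(2,n+4)\ge N(0,n+4)+N(2,n+2).
\]
Thus $\Ev N(0,n)$ is concave on the even integers. With \eqref{eq:mean} this gives $\Ev N(0,n+m)-\Ev N(0,n)\ge jm$. By \eqref{eq:cap} and Theorem \ref{tm:ub}, it follows that
\begin{equation}\label{eq:short}
\Ev\dim\bigl(U(t_1;\tau)\cap U(t_2;\tau)\bigr)\le Cm^{1/3}
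\end{equation}
whenever $t_1\le\tau\le t_2$ and one of $\tau-t_1$, $t_2-\tau$ equals $m$.

Let $n$ be the largest even integer with $2n\le\ell$. Let $m\le n$ be even and $y=\lfloor m^{2/3}\rfloor$. Put $U_1=U(0;n)$ and $U_2=U(2n;n)$. They contain $U_1'=U(n-m;n)$ and $U_2'=U(n+m;n)$, respectively. Denote the particles by $\eta_i$ and $\eta_i'$. Then
\begin{align*}
\dim(U_1\cap U_2\cap V_y)&\le\dim(U_1'\cap U_2')+\sum_{i=1,2}\bigl(\eta_i[1,y]-\eta_i'[1,y]\bigr)\\
&\le\dim(U_1'\cap U_2')+\dim(U_1\cap U_2')+\dim(U_1'\cap U_2)\\
&\qquad+2\bigl(y-\eta_1'[1,y]-\eta_2'[1,y]\bigr).
\end{align*}
The second step is Lemma \ref{lm:gen}(a) for the pairs $(U_1,U_2')$ and $(U_1',U_2)$. Each $\eta_i'$ dominates a step process, so $\Ev\eta_i'[1,y]\ge y/2-Cm^{1/3}$ by Lemma \ref{lm:prof}(a). Together with \eqref{eq:short}, this gives $\Ev\dim(U_1\cap U_2\cap V_y)\le Cm^{1/3}$.

If $T_\ell\le y$, then $U_1\cap U_2\subset V_y$, and the dimension above is at least $\Phi_n^*$. So for any $\delta'>0$,
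\[
\Pv\{T_\ell\le y\}\le\Pv\{\Phi_n^*\le\delta'n^{1/3}\}+\frac C{\delta'}\Bigl(\frac mn\Bigr)^{1/3}.
\]
Choose $\delta'$ by Lemma \ref{lm:gap}, and then take $m$ to be a small fixed fraction of $n$.
\end{proof}

\section{Error correction and negativity}\label{sc:code}

\begin{lm}\label{lm:corr}
Let $W=[\tau_1,\tau_2)$ and $Q=[\tau_1-n,\tau_2+n)$, and let $\Phi_n^*$ be as in Lemma \ref{lm:gap}. Conditionally on $\Phi_n^*$, the probability that some $Z$-string supported in $W$ commutes with $\Sc(Q)$ but is not in $\Sc(W)$ is at most $2^{4|W|+1-\Phi_n^*}$.
\end{lm}
\begin{proof}
Let $k=|W|$ and $M=3|Q|$, and let $U_1,U_2$ be as in Lemma \ref{lm:gap}. A {\sl trajectory} over $W$ is given by a state $v\in E$ at time $\tau_1$ and a string of inputs. It has a final state $v'$ at time $\tau_2$ and a surface in $\Fb^W$. The restrictions to $W$ of the $X$-strings in $\Sc(Q)$ are the surfaces of the $X$-trajectories with $v\in U_1$ and $v'\in U_2$.

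Let $\zeta\in\Fb^W$ be a $Z$-string as in the statement. Pairing $\zeta$ with the surface defines a linear functional $\Lambda$ on $X$-trajectories.

{\sl Step 1: $\Lambda\ne0$.} Run the $Z$-trajectory from the state 0 with inputs $\zeta(\tau)$, $\tau$ even. Let $\zeta'$ be its surface and $\psi$ its final state. The gates for the two kinds of trajectories are inverse transposes, so they preserve the pairing. Hence the pairing of $\zeta'$ with the surface of an $X$-trajectory equals $\langle\psi,v'\rangle$. If $\Lambda=0$, the same is true of $\zeta+\zeta'$, which is supported at the output times. But the outputs and $v'$ can be prescribed arbitrarily. So $\zeta'=\zeta$ and $\psi=0$. This means $\zeta\in\Sc(W)$, a contradiction.

{\sl Step 2: a pair of functionals.} Since $\Lambda$ vanishes when $v\in U_1$ and $v'\in U_2$, we can write $\Lambda=\vp_1(v)+\vp_2(v')$ with $\vp_i\in U_i^\perp$. Call a trajectory {\sl deep} if its inputs vanish and $v$ is supported in $x>k$. A deep trajectory has zero surface. In particular $v\mapsto v'$ is injective on deep trajectories. Let $\mathcal A$ be the space of pairs in $U_1^\perp\times U_2^\perp$ such that
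\begin{equation}\label{eq:adm}
\vp_1(v)+\vp_2(v')=0\qquad\text{for all deep trajectories}.
\end{equation}
Our pair lies in $\mathcal A$. Call a pair {\sl bad} if one of its members is nonzero on $V_{2k}$. Every trajectory is the sum of a deep one and one with $v\in V_k$, and the latter has $v'\in V_{2k}$. So by Step 1 our pair is bad.

{\sl Step 3: counting.} Use the notation of \eqref{eq:dual} in $E$. For pairs that vanish on $V_y$, condition \eqref{eq:adm} holds automatically for $v=e_x$ with $x\le y-k$. At most $M-y+k$ conditions remain. Maximizing over $y$ gives $\dim\mathcal A\ge\ef+\Phi_n^*-k$. The pairs that are not bad form a subspace. So if $\mathcal A$ contains a bad pair, it contains at least $2^{\ef+\Phi_n^*-k-1}$ of them.

The spaces $U_1$, $U_2$ and the gates in $W$ are independent. Fix all of them, and replace $U_i$ by $B_iU_i$ with independent uniform $B_i\in\Bc$. By Lemma \ref{lm:inv} this does not change the joint law. There are $2^{M+\ef}$ pairs in $U_1^\perp\times U_2^\perp$. If $\vp_i$ is nonzero on $V_{2k}$, then after the action of $B_i$ its coordinates beyond $2k$ are uniform, given the first $2k$ and the other functional. Condition \eqref{eq:adm} consists of $M-k$ independent equations in either functional. It therefore holds with probability at most $2^{3k-M}$. The expected number of bad pairs in $\mathcal A$ is thus at most $2^{\ef+3k}$, and Markov's inequality gives the claim.
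\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:code}]
(a) Enlarging $Q$ preserves correctability, so we may take $Q$ as in Lemma \ref{lm:corr}. A Pauli string commutes with $\Sc(Q)$ if and only if its $X$-part and $Z$-part do. Use the lemma and its counterpart with $X$ and $Z$ exchanged. If $|W|\le\delta n^{1/3}$, the probability that $W$ is not correctable is at most
\[
2\,\Pv\{\Phi_n^*\le\delta'n^{1/3}\}+4\cdot2^{(4\delta-\delta')n^{1/3}}.
\]
Choose $\delta'$ by Lemma \ref{lm:gap} and $\delta\le\delta'/8$. The bound is then below $\ve$ for large $n$. Since $|W|\ge2$ forces $n\ge(2/\delta)^3$, decreasing $\delta$ disposes of the remaining $n$.

(b) Write $Q=A_1\cup W\cup A_2$, from left to right. Suppose $W$ is correctable. Then the restriction of $\Sc(Q)$ to $W$ has commutant $\Sc(W)$. It is therefore the commutant of $\Sc(W)$, and has dimension $|W|+S(W)$. The kernel of the restriction contains $\Sc(A_1)\oplus\Sc(A_2)$. Counting dimensions gives the familiar inequality (cf.\ \cite{BPT})
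\[
0\le S(W)\le S(A_1)+S(A_2)-S(Q).
\]
By Theorem \ref{tm:S}, the right-hand side is $-s_0|W|$ plus a variable of $L^2$ norm at most $C|Q|^{1/3}$. Now apply Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:closed}]
Let $\mathsf K$ be the product of the gates and projections in layers $T,\dotsc,1$, for a given record. For an $X$-flow $w$ supported in $Q$, checking one brick at a time gives $X^{w(\cdot,0)}\mathsf K=\pm\mathsf KX^{w(\cdot,T)}$. This equals $\pm\mathsf K$, since $T\ge|Q|/2$. The same holds for $Z$-flows. So the final state is supported in a joint eigenspace of $\Sc(Q)$. A Pauli string on $W$ that anticommutes with an element of $\Sc(Q)$ then has expectation 0. If $W$ is correctable, all other Pauli strings on $W$ lie in $\Sc(W)$ and have expectation $\pm1$. This determines the reduced state.
\end{proof}

For a set $A$ of qubits, let $\omega_A$ be the bilinear form over $\Fb$ that records whether the restrictions of two Pauli strings to $A$ anticommute. We use the following formula from \cite{Sang}: the logarithmic negativity between $A$ and its complement, in a mixed stabilizer state with group $\Sc$, is half the rank of $\omega_A$ on $\Sc$.

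\begin{proof}[Proof of Theorem \ref{tm:neg}]
By Lemma \ref{lm:flow}, the reduced states of the halves have groups $\Sc([-n,0))$ and $\Sc([0,n))$. Both lie in the radical of $\omega_{[-n,0)}$ on $\Sc([-n,n))$, and their direct sum has codimension $I_n$. So $2\Ec_n\le I_n$. Also $\Ev I_n=2\Ev S_n-\Ev S_{2n}\le Cn^{1/3}$ by Theorem \ref{tm:S}.

For the lower bound take $Q=A_1\cup W\cup A_2$ with $W=[\tau_1,\tau_2)$ and $n/4\le|A_i|\le n/2$. By Theorem \ref{tm:code}(a), for large $n$ we can choose $cn^{1/3}\le|W|\le n/2$ so that $W$ is correctable in $Q$ with probability at least $1-s_0/2$. On that event $\Sc(Q)$ restricts to the commutant of $\Sc(W)$, so $\omega_W$ has rank $2S(W)$ on $\Sc(Q)$. Now $S(W)\le|W|$, and $\Ev S(W)\ge s_0|W|$ by \eqref{eq:mean}. Hence the mean rank of $\omega_W$ on $\Sc(Q)$ is at least $s_0|W|$.

On the other hand $\omega_W=\omega_{A_1}+\omega_{A_1\cup W}$. Since $\Sc(Q)\subset\Sc([\tau_i-n,\tau_i+n))$ for $i=1,2$, each of these two forms has mean rank at most $2\,\Ev\,\Ec_n$ on $\Sc(Q)$. Therefore $4\,\Ev\,\Ec_n\ge s_0|W|$.
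\end{proof}

\begin{thebibliography}{99}
\bibitem{Agg} A. Aggarwal. Current fluctuations of the stationary ASEP and six-vertex model. {\em Duke Math. J.} 167, 2018.
\bibitem{BCS} M. Bal\'azs, E. Cator and T. Sepp\"al\"ainen. Cube root fluctuations for the corner growth model associated to the exclusion process. {\em Electron. J. Probab.} 11, 2006.
\bibitem{BBCW} G. Barraquand, A. Borodin, I. Corwin and M. Wheeler. Stochastic six-vertex model in a half-quadrant and half-line open asymmetric simple exclusion process. {\em Duke Math. J.} 167, 2018.
\bibitem{BGHH} R. Basu, S. Ganguly, A. Hammond and M. Hegde. Interlacing and scaling exponents for the geodesic watermelon in last passage percolation. {\em Comm. Math. Phys.} 393, 2022.
\bibitem{BSS} R. Basu, V. Sidoravicius and A. Sly. Last passage percolation with a defect line and the solution of the slow bond problem. arXiv:1408.3464.
\bibitem{BCG} A. Borodin, I. Corwin and V. Gorin. Stochastic six-vertex model. {\em Duke Math. J.} 165, 2016. arXiv:1407.6729.
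\bibitem{BPT} S. Bravyi, D. Poulin and B. Terhal. Tradeoffs for reliable quantum information storage in 2D systems. {\em Phys. Rev. Lett.} 104, 2010.
\bibitem{Buf} A. Bufetov. Interacting particle systems and random walks on Hecke algebras. arXiv:2003.02730.
\bibitem{CG} E. Cator and P. Groeneboom. Second class particles and cube root asymptotics for Hammersley's process. {\em Ann. Probab.} 34, 2006.
\bibitem{EJS} E. Emrah, C. Janjigian and T. Sepp\"al\"ainen. Optimal-order exit point bounds in exponential last-passage percolation via the coupling technique. {\em Probab. Math. Phys.} 4, 2023.
\bibitem{FKNV} M. P. A. Fisher, V. Khemani, A. Nahum and S. Vijay. Random quantum circuits. arXiv:2207.14280.
\bibitem{GH} M. J. Gullans and D. A. Huse. Dynamical purification phase transition induced by quantum measurements. {\em Phys. Rev. X} 10, 2020.
\bibitem{He} J. He. Boundary current fluctuations for the half-space ASEP and six-vertex model. {\em Proc. London Math. Soc.} 128, 2024.
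\bibitem{IRK} M. Ippoliti, T. Rakovszky and V. Khemani. Fractal, logarithmic and volume-law entangled non-thermal steady states via spacetime duality. {\em Phys. Rev. X} 12, 2022. arXiv:2103.06873.
\bibitem{LS} B. Landon and P. Sosoe. Tail estimates for the stationary stochastic six vertex model and ASEP. arXiv:2308.16812.
\bibitem{LCF} Y. Li, X. Chen and M. P. A. Fisher. Quantum Zeno effect and the many-body entanglement transition. {\em Phys. Rev. B} 98, 2018.
\bibitem{LF} Y. Li and M. P. A. Fisher. Statistical mechanics of quantum error correcting codes. {\em Phys. Rev. B} 103, 2021.
\bibitem{LVF} Y. Li, S. Vijay and M. P. A. Fisher. Entanglement domain walls in monitored quantum circuits and the directed polymer in a random environment. {\em PRX Quantum} 4, 2023. arXiv:2105.13352.
\bibitem{LG} T.-C. Lu and T. Grover. Spacetime duality between localization transitions and measurement-induced transitions. {\em PRX Quantum} 2, 2021.
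\bibitem{NRVH} A. Nahum, J. Ruhman, S. Vijay and J. Haah. Quantum entanglement growth under random unitary dynamics. {\em Phys. Rev. X} 7, 2017. arXiv:1608.06950.
\bibitem{PKJ} J. Park, H. Kwon and H. Jeong. On the entanglement entropy distribution of a hybrid quantum circuit. arXiv:2603.29323.
\bibitem{Rai} E. M. Rains. A mean identity for longest increasing subsequence problems. arXiv:math/0004082.
\bibitem{RRV} J. Ram\'{\i}rez, B. Rider and B. Vir\'ag. Beta ensembles, stochastic Airy spectrum, and a diffusion. {\em J. Amer. Math. Soc.} 24, 2011.
\bibitem{Sang} S. Sang, Y. Li, T. Zhou, X. Chen, T. H. Hsieh and M. P. A. Fisher. Entanglement negativity at measurement-induced criticality. {\em PRX Quantum} 2, 2021.
\bibitem{SRN} B. Skinner, J. Ruhman and A. Nahum. Measurement-induced phase transitions in the dynamics of entanglement. {\em Phys. Rev. X} 9, 2019.
\bibitem{WBA} Z. Weinstein, Y. Bao and E. Altman. Measurement-induced power-law negativity in an open monitored quantum circuit. {\em Phys. Rev. Lett.} 129, 2022. arXiv:2202.12905.
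\end{thebibliography}
\end{document}
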